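\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\KK{{\mathcal K}}
\def\dist{\operatorname{dist}}
\def\Ree{\operatorname{Re}}
\def\Imm{\operatorname{Im}}

\title[Optimal growth of the Bergman metric]
{Optimal growth of the Bergman metric near convex boundary points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a bounded additive term, the best constant in the
upper estimate of the Bergman metric on convex domains in $\CC^n$. It
is $n+O(1)$ with respect to the reciprocal of the directional boundary
distance and $2n+O(1)$ with respect to the Carath\'eodory metric. The
first constant also governs the growth of the metric at a convex
boundary point of a pseudoconvex domain, if no disc in the boundary
passes through this point. The examples come from a zero of a weighted
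Bergman kernel. For $\CC$-convex domains we obtain the bound
$O(n^{5/4}\log^2n)$.
\end{abstract}

\maketitle

Let $D\subset\CC^n$ be a domain, $L^2_h(D)$ its Bergman space and
$\|\cdot\|_D$ the $L^2$-norm on $D$. Put
$$K_D(z)=\sup_{\|f\|_D\le1}|f(z)|^2,\qquad
M_D(z;X)=\sup_{\|f\|_D\le1,\ f(z)=0}|f'(z)X|,$$
where $f\in L^2_h(D)$. At the points where $K_D>0$ the Bergman metric
is $B_D=M_D/\sqrt{K_D}$, and its square is the Levi form of $\log K_D$
(cf. \cite{JP}). We write $\gamma_D$ and $c_D$ for the Carath\'eodory
metric and distance, so that $c_\Delta(0,\lambda)=\tanh^{-1}|\lambda|$
in the unit disc $\Delta$. For $X\ne0$ let
$$d_D(z;X)=\sup\{r>0:z+r\Delta X\subset D\}.$$

A point $z_0\in\partial D$ is called {\it convex} if $D\cap U$ is convex
for some neighborhood $U$ of $z_0$. In this case $L(z_0)$ is the space
of those $X$ for which $z_0+\varepsilon\Delta X\subset\partial D$ with
some $\varepsilon>0$. A domain is {\it $\CC$-convex} if its nonempty
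intersections with complex lines are connected and simply connected.

Extending a result of Herbort \cite{Her}, Nikolov and Pflug \cite{NP1}
showed that, at a convex boundary point $z_0$ of a bounded pseudoconvex
domain, $B_D(z;X)$ tends to infinity exactly when $X\notin L(z_0)$.
Boundedness is not needed if $L(z_0)=\{0\}$. The order of growth was
found later, in \cite{NP2} for convex domains and in \cite{NPZ} for
$\CC$-convex ones.

\begin{theorem}\cite{NP2,NPZ} There is a constant $c_n$ such that
$$\frac14\le\gamma_D(z;X)d_D(z;X)\le B_D(z;X)d_D(z;X)\le c_n$$
on every $\CC$-convex domain $D\subset\CC^n$ without complex lines. For
convex $D$ the lower bound holds with $\frac12$ in place of $\frac14$.
\end{theorem}

The proof in \cite{NPZ} gives $c_n=n2^n\sqrt{2^{n-1}(2n+2)!/3}$. For
convex domains a linear bound is within easy reach: the concavity of
$K_D^{-1/2n}$, due to Xiong \cite{Xio}, and the Cauchy inequality give
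$c_n=e(n+1)$. On the other side, the domain $\{\sum|z_j|<1\}$ used in
\cite{NP2,NPZ} shows that $c_n^2\ge(n+1)(2n+1)/3$. The purpose of this
note is to find the true size of the constant for convex domains and to
come close to it for $\CC$-convex ones.

\begin{theorem} There is an absolute constant $A$ such that the
following holds for every $n\ge2$.

{\rm(a)} If $D\subset\CC^n$ is a convex domain without complex lines,
then
$$B_D(z;X)\le\frac{\sqrt{n(n+1)}}{d_D(z;X)}\le(2n+1)\gamma_D(z;X).$$
If $z_0$ is a convex boundary point of an arbitrary pseudoconvex domain
$D\subset\CC^n$ and $L(z_0)=\{0\}$, then
$$\limsup_{z\to z_0}\ \sup_{X\ne0}B_D(z;X)d_D(z;X)\le\sqrt{n(n+1)}.$$

{\rm(b)} There are a bounded convex domain $D\subset\CC^n$, a point
$z_0\in\partial D$ with $L(z_0)=\{0\}$ and a vector $X$ such that, as
$z\to z_0$ along a segment in $D$,
$$\lim B_D(z;X)d_D(z;X)\ge n-A,\qquad
\lim\frac{B_D(z;X)}{\gamma_D(z;X)}\ge2(n-A).$$

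{\rm(c)} If $D\subset\CC^n$ is a $\CC$-convex domain without complex
lines, then
$$B_D(z;X)\le\frac{An^{5/4}\log^2n}{d_D(z;X)}
\le4An^{5/4}(\log^2n)\,\gamma_D(z;X).$$
\end{theorem}

Thus on convex domains the best constants in $B_Dd_D\le c$ and in
$B_D\le c\gamma_D$ are $n+O(1)$ and $2n+O(1)$, respectively. By
Lempert's theorem (cf. \cite{JP}) one may replace $\gamma_D$ here by the
Kobayashi metric. We do not determine the $O(1)$ terms. For $\CC$-convex
domains the best exponent of $n$ lies between $1$ and $5/4$, and we have
not been able to decide whether it equals $1$.

\medskip

{\bf Proof of Theorem 2.} In (a) and (c) the inequalities involving
$\gamma_D$ follow from Theorem 1. The remaining global estimate in (a)
is contained in the next result, where $f(z)=0$ is not required.

\begin{theorem} Let $D\subset\CC^n$ be a convex domain without complex
lines and let $f\in L_h^2(D)$. Then
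$$|f'(z)X|^2d_D^2(z;X)\le n(n+1)K_D(z)\|f\|_D^2.$$
\end{theorem}

{\bf Proof of Theorem 3.} By exhaustion we may take $D$ bounded, and we
normalize $z=0$, $d_D(0;X)=1$. Polynomials are dense in $L^2_h(D)$, so
let $f$ belong to the space $\mathcal P$ of polynomials of degree at
most $N$, endowed with the scalar product of $L^2(D)$. Choose
$k,p\in\mathcal P$ such that
$$\langle g,k\rangle=g(0),\qquad\langle g,p\rangle=g'(0)X,\qquad
g\in\mathcal P.$$
The operators $\partial_X=\sum X_j\partial/\partial z_j$ and
$R=\sum z_j\partial/\partial z_j$ preserve $\mathcal P$. Since
$(Rg)(0)=0$ and $(Rg)'(0)=g'(0)$, we have
\begin{equation}\label{e1}
\langle Rk,k\rangle=0,\qquad
\langle Rp,p\rangle=\langle\partial_Xp,k\rangle=\|p\|_D^2.
\end{equation}

Let $\nu$ be the outer unit normal to $\partial D$, defined almost
everywhere with respect to the surface measure $\sigma$, and let
$(\cdot,\cdot)$ be the Hermitian product of $\CC^n$. Convexity gives
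$\Ree(z-\lambda X,\nu)\ge0$ for $|\lambda|\le1$, that is,
$|(X,\nu)|\le\Ree(z,\nu)$. Put $d\mu=\frac12\Ree(z,\nu)\,d\sigma$. By
the divergence theorem,
$$\int_{\partial D}|g|^2d\mu=\Ree\langle(R+n)g,g\rangle,\qquad
\langle\partial_Xp,k\rangle=\frac12\int_{\partial D}p\bar k\,(X,\nu)\,
d\sigma.$$
Hence \eqref{e1} and the Cauchy--Schwarz inequality yield
$$\|p\|_D^2\le\int_{\partial D}|pk|\,d\mu
\le\sqrt{n+1}\,\|p\|_D\sqrt n\,\|k\|_D.$$
It remains to use $|f'(0)X|\le\|p\|_D\|f\|_D$ and
$\|k\|_D^2\le K_D(0)$. \qed

\medskip

For the local statement in (a), let $U$ be a small ball centered at
$z_0$. As $L(z_0)=\{0\}$, the point $z_0$ is a peak point of $D\cap U$,
and therefore $B_D(z;X)/B_{D\cap U}(z;X)\to1$ as $z\to z_0$, uniformly
for $\|X\|=1$ (see \cite{Nik} and \cite[Theorems 5 and 6]{NP1}).
Moreover, $d_{D\cap U}(z;X)\to0$ uniformly for $\|X\|=1$. Otherwise
$\bar D$, and by convexity $\partial D$, would contain an affine disc
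centered at $z_0$. So $d_{D\cap U}=d_D$ near $z_0$, and (a) follows.

We turn to part (b). For a real function $\varphi$ on $\CC^m$ put
$$\KK(\varphi)=\sup\Big\{|f(0)|^2:f\in\mathcal O(\CC^m),\
\int_{\CC^m}|f|^2e^{-\varphi}\le1\Big\}.$$
This quantity increases with $\varphi$ and is multiplicative for sums of
functions of separate variables. By a {\it gauge} we mean a convex
function $p$ with $p(tw)=tp(w)$ for $t\ge0$ and $p(w)>0$ for $w\ne0$.
For a gauge, $\KK(tp)=t^{2m}\KK(p)$. The examples rest on the fact that
$\log\KK$ is not a concave function of the gauge.

\begin{theorem} There are an integer $m$, a number $c>0$ and gauges
$p_0,p_1$ on $\CC^m$ such that $p_t=(1-t)p_0+tp_1$ satisfies
$$\KK(p_0)=\KK(p_1)=1,\qquad\KK(p_t)\le e^{-ct(1-t)},\quad0\le t\le1.$$
\end{theorem}

{\bf Proof of Theorem 4.} We start in the space $H$ of entire functions
on $\CC$ that are square-integrable with the weight $e^{-|\zeta|}$. The
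monomials are orthogonal and $\|\zeta^j\|^2=2\pi(2j+1)!$. Hence
$$k(\zeta)=\frac{\sinh\sqrt\zeta}{\sqrt\zeta}
=\sum_{j\ge0}\frac{\zeta^j}{(2j+1)!}$$
is orthogonal to all functions of $H$ vanishing at $1$. It has a simple
zero at $b=-\pi^2$. (Related zeros for convex domains were found by
Boas, Fu and Straube \cite{BFS}.) Put
$$u=\frac{\zeta-1}{\zeta-b},\qquad f=uk\in H,\qquad
E=e^{-|\zeta|}\big(\overline{\cosh\sqrt\zeta}+|\zeta|\bar k\big).$$
From $(\cosh\sqrt\zeta)'=k/2$ and $2\zeta k'=\cosh\sqrt\zeta-k$ we get
$$\frac{\partial E}{\partial\bar\zeta}
=\frac12(1-\zeta)\bar ke^{-|\zeta|}.$$
The only pole of $F=(\zeta-1)k/(\zeta-b)^2$ is a simple one at $b$, and
$FE$ decays exponentially. So integration by parts gives
$$\int_\CC u^2|k|^2e^{-|\zeta|}
=-2\int_\CC F\frac{\partial E}{\partial\bar\zeta}
=2\pi(b-1)k'(b)E(b)\ne0,$$
because $E(b)=-e^{-\pi^2}$. Multiplying $u$ and $f$ by a unimodular
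constant, we make this integral positive. Then
$$Q=\int_\CC\Big(|f|^2-2\psi\Ree(f\bar k)+\frac12\psi^2|k|^2\Big)
e^{-|\zeta|}$$
is negative for $\psi=2\Ree u$, since the bracket then equals
$-|k|^2\Ree(u^2)$. By density in $L^2(|k|^2e^{-|\zeta|})$, we can fix a
real $\psi\in C_0^\infty(\CC)$ with $Q<0$.

Next we make the weight strictly convex. Let
$\varphi=\sqrt{\varepsilon^2+|\zeta|^2}$, and let $k_\varepsilon$
minimize $\int|g|^2e^{-\varphi}$ among all $g\in H$ with $g(1)=k(1)$. In
$H$ we have $\|k_\varepsilon\|^2\le e^\varepsilon\|k\|^2$ and
$k_\varepsilon-k\perp k$, so $k_\varepsilon\to k$ as $\varepsilon\to0$.
Therefore the coefficient of $s^2$ in the Taylor expansion of
$$I(s)=\int_\CC|k_\varepsilon+sf|^2e^{-\varphi-s\psi}$$
tends to $Q$. Fix $\varepsilon>0$ for which this coefficient is
negative. The real Hessian of $\varphi$ is positive definite, so for a
small $s>0$ both functions $\varphi\pm s\psi$ are convex and
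$I(s)I(-s)<I(0)^2$. Set
$$\varphi_t(\zeta)=(\varphi+(2t-1)s\psi)(\zeta+1),\quad0\le t\le1.$$
Since $f(1)=0$, we have $\KK(\varphi_0)\ge|k(1)|^2/I(-s)$ and
$\KK(\varphi_1)\ge|k(1)|^2/I(s)$, while
$\KK(\varphi_{1/2})=|k(1)|^2/I(0)$. Thus
\begin{equation}\label{e2}
\KK(\varphi_0)\KK(\varphi_1)>\KK(\varphi_{1/2})^2.
\end{equation}

Now we make the weights homogeneous. There is an $M$ such that
$|\varphi_t(\zeta)-d\varphi_t(\zeta)\zeta|\le M$ for all $t$ and
$\zeta$. So the function $r\varphi_t(\zeta/r)$, which is convex in
$(\zeta,r)\in\CC\times(0,\infty)$, has $r$-derivative bounded by $M$. It
tends to $|\zeta|$ as $r\to0$. Consequently, for an integer $l>M$,
$$q_t(\zeta,v)=2l\|v\|+\|v\|\varphi_t(\zeta/\|v\|),\qquad
q_t(\zeta,0)=|\zeta|,$$
is a gauge on $\CC\times\CC^l$, and it is affine in $t$. Averaging over
the rotations $v\mapsto e^{i\theta}v$ shows that functions of $\zeta$
alone suffice to compute $\KK(q_t)$. Moreover,
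$$\int_{\CC^l}e^{-q_t(\zeta,v)}dV(v)
=a_l\int_0^\infty e^{-r\varphi_t(\zeta/r)}d\mu_l(r),$$
where $a_l>0$ depends only on $l$ and $\mu_l$ is the probability measure
proportional to $r^{2l-1}e^{-2lr}dr$. We have
$|r\varphi_t(\zeta/r)-\varphi_t(\zeta)|\le M|r-1|$, and
$\int e^{\pm M|r-1|}d\mu_l\to1$ as $l\to\infty$. Hence
$a_l\KK(q_t)\to\KK(\varphi_t)$, and we can fix $l$ such that \eqref{e2}
holds with $q_t$ in place of $\varphi_t$.

Put $m=l+1$ and $g(t)=\KK(q_t)^{1/2m}$. This function is positive and
continuous, and $g(0)+g(1)>2g(1/2)$. For a small $c_1>0$ the function
$g(t)+c_1t(1-t)$ is still below its chord over $[0,1]$ at $t=1/2$. Let
$(t_0,t_1)\ni1/2$ be the largest interval on which it is strictly below
this chord, and put $\ell(s)=(1-s)g(t_0)+sg(t_1)$. Then
$$g((1-s)t_0+st_1)\le\ell(s)-c_1(t_1-t_0)^2s(1-s),\quad0\le s\le1.$$
Take $p_j=q_{t_j}/g(t_j)$, $j=0,1$. For $t=sg(t_1)/\ell(s)$ we have
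$p_t=q_{(1-s)t_0+st_1}/\ell(s)$, and $t(1-t)$ is comparable to $s(1-s)$.
So $\KK(p_t)^{1/2m}\le1-c_2t(1-t)$ with some $c_2>0$. \qed

\medskip

To prove (b), write $n-2=2mN+r$ with $0\le r<2m$, and split
$w\in\CC^{n-2}$ into blocks $w_1',w_1'',\dots,w_N',w_N''\in\CC^m$ and
$w'''\in\CC^r$. Put
\begin{align*}
P_1(w)&=\sum_{i=1}^N\big(p_0(w_i')+p_1(w_i'')\big)+\|w'''\|,\\
P_2(w)&=\sum_{i=1}^N\big(p_1(w_i')+p_0(w_i'')\big)+\|w'''\|,
\end{align*}
and consider the convex cone
$$G=\{(z_1,z_2,w)\in\CC^n:\Ree z_1>P_1(w),\ \Ree z_2>P_2(w)\}.$$
Its closure contains no complex line, so $L(0)=\{0\}$. Let $a=(1,1,0)$
and $X=(1,-1,0)$. If $\Pi$ is the right half-plane, then
$\Pi^2\times\{0\}\subset G\subset\Pi^2\times\CC^{n-2}$, whence
\begin{equation}\label{e3}
d_G(a;X)=1,\qquad\gamma_G(a;X)=\frac12.
\end{equation}

By the Paley--Wiener theorem in the variables $z_1,z_2$, the space
$L^2_h(G)$ consists of the Laplace transforms
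$$f(z_1,z_2,w)=\int_{\RR_+^2}\hat f(\omega,w)
e^{-\omega_1z_1-\omega_2z_2}d\omega,$$
where $\hat f$ is entire in $w$ and
$$\|f\|_G^2=\pi^2\int_{\RR^2_+}\int_{\CC^{n-2}}|\hat f(\omega,w)|^2
e^{-2\omega_1P_1(w)-2\omega_2P_2(w)}dV(w)
\frac{d\omega}{\omega_1\omega_2}<\infty.$$
Hence, with $x_j=\Ree z_j$,
$$K_G(z_1,z_2,0)=\frac1{\pi^2}\int_{\RR_+^2}\omega_1\omega_2
e^{-2\omega_1x_1-2\omega_2x_2}\KK(2\omega_1P_1+2\omega_2P_2)\,d\omega.$$
For $2\omega=s(1-t,t)$ the last factor is a constant multiple of
$s^{2n-4}\Phi(t)$, where $\Phi(t)=(\KK(p_t)\KK(p_{1-t}))^N$. Integrating
in $s$, we get
$$K_G(a+\lambda X)=K_G(a)\int_0^1
\frac{d\mu(t)}{(1+(1-2t)\Ree\lambda)^{2n}},\quad|\lambda|<1,$$
where $\mu$ is the probability measure proportional to
$t(1-t)\Phi(t)dt$. It is symmetric about $1/2$, and therefore
\begin{equation}\label{e4}
B_G^2(a;X)=n\Big(n+\frac12\Big)\Big(1-4\int_0^1t(1-t)\,d\mu(t)\Big).
\end{equation}

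Since $p_t\ge(1-t)p_0$ and $p_{1-t}\ge(1-t)p_1$, Theorem 4 gives
$$(1-t)^{4mN}\le\Phi(t)\le e^{-2cNt(1-t)}.$$
From now on $C$ denotes positive absolute constants, possibly different
at each occurrence. As $m$ and $c$ are fixed,
$$\int_0^1t(1-t)\Phi\,dt\ge\frac1{C(N+1)^2},\qquad
\int_0^1t^2(1-t)^2\Phi\,dt\le\frac C{(N+1)^3}.$$
So the integral in \eqref{e4} is at most $C/n$, and $B_G(a;X)\ge n-C$.

Let $D$ be the intersection of $G$ with the unit ball, $z_0=0$ and
$z=\tau a$. As $\tau\downarrow0$, the domains $\tau^{-1}D$ increase to
$G$. Hence $\tau B_D(z;X)$, $\tau\gamma_D(z;X)$ and $d_D(z;X)/\tau$ tend
to the corresponding quantities of $G$ at $(a;X)$. In view of
\eqref{e3}, this proves (b).

\medskip

For part (c) we need the following properties of a $\CC$-convex domain
$D$ (see \cite[Chapter 2]{APS}). Denote by $\mathcal L$ the set of
affine functions without zeros in $D$.

(i) Every point outside $D$ is a zero of some $\ell\in\mathcal L$.

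(ii) If $\ell_1,\ell_2\in\mathcal L$ are not proportional, then
$(\ell_1/\ell_2)(D)$ is a simply connected domain. A projective
transformation that is holomorphic on $D$ maps $D$ onto a $\CC$-convex
domain.

(iii) The polynomial hull of a compact subset of $D$ lies in $D$.

The main step is to bound the hyperbolic distance of a slice by the
distance in the whole domain.

\begin{theorem} Let $D\subset\CC^n$, $n\ge2$, be a $\CC$-convex domain
without complex lines. Let $a,z\in D$ be distinct points with
$c_D(a,z)\le\rho$, where $\rho\ge1$, and let $\Omega$ be the
intersection of $D$ with the complex line through them. Then
$$c_\Omega(a,z)\le C\rho^3e^\rho.$$
\end{theorem}

Its proof uses the following theorem of S{\l}odkowski.

\begin{theorem}\cite{Slo} Let $Y\subset\partial\Delta\times\CC$ be a
compact set whose fibers over $\partial\Delta$ are nonempty, connected
and have connected complements. Then every point of the polynomial hull
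$\hat Y$ over $\Delta$ lies on the graph of a holomorphic function on
$\Delta$, and this graph is contained in $\hat Y$.
\end{theorem}

{\bf Proof of Theorem 5.} Let $a=0$. We identify the line with $\CC$ and
put $\delta(w)=\dist(w,\partial\Omega)$, choosing the linear coordinate
$w$ so that $\delta(0)=1$. We normalize all $\ell\in\mathcal L$ by
$\ell(0)=1$. Then $\ell$ restricts to the line either as $1$ or as
$1-w/b$, $b\notin\Omega$, and by (i) each such $b$ occurs. By (ii) and
the Koebe theorem, $\big|\log|\ell(z)|\big|\le4\rho$. Hence
\begin{equation}\label{e5}
|z|\le2e^{4\rho},\qquad\delta(z)\ge e^{-4\rho}.
\end{equation}

Let $h$ map the strip $\{|\Imm x|<1\}$ conformally onto $\Omega$, with
$h(0)=0$ and $h(T)=z$, where $T=\frac4\pi c_\Omega(0,z)$. For integers
$0<j<T$ put $w_j=h(j)$ and $\delta_j=\delta(w_j)$. We have to estimate
the number of these indices.

Recall that a point $w$ of a simply connected domain can be joined to
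any boundary arc of harmonic measure at least $\alpha$ at $w$ by a
hyperbolic ray of Euclidean length at most $C(\alpha)\delta(w)$
\cite[Corollary 4.18]{Pom}. We apply this at $w_j$ to the two arcs that
correspond to $(j-\frac14,j+\frac14)\pm i$. This gives a crosscut
$\sigma_j$ of $\Omega$ through $w_j$, of length at most $C\delta_j$,
with endpoints $b_j^\pm\in\partial\Omega$. The curve $h^{-1}(\sigma_j)$
lies in $\{|\Ree x-j|\le\frac14\}$ and crosses $\RR$ only at $j$. In
particular, $\sigma_j$ separates $\sigma_i$ from $\sigma_k$ in $\Omega$
if $i<j<k$.

{\it Step 1. The slice is not too narrow:}
\begin{equation}\label{e6}
s_j:=\min\{|w_j|,|w_j-z|\}\le Ce^\rho\delta_j.
\end{equation}
We may assume that $s_j/\delta_j$ is large. Let $\ell^\pm\in\mathcal L$
vanish at $b_j^\pm$. The integral $\int_{\sigma_j}du/(u-w)$ is a branch
of $\log\frac{w-b_j^+}{w-b_j^-}$ off $\bar\sigma_j$. It is
$O(\delta_j/s_j)$ at $w=0$ and at $w=z$, and it jumps by $\pm2\pi i$
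across $\sigma_j$. So the increment of $\log(\ell^+/\ell^-)$ along
$h([0,T])$ is $\pm2\pi i+O(\delta_j/s_j)$. In particular,
$\ell^+\ne\ell^-$. By (ii), the branch $q=\sqrt{\ell^+/\ell^-}$ with
$q(0)=1$ maps $D$ onto a simply connected domain disjoint from $-q(D)$,
and $q(z)=-1+O(\delta_j/s_j)$.

Let $\chi:\Delta\to q(D)$ be conformal with $\chi(0)=1$, and put
$g=(1-\chi)/(1+\chi)$. Then $g(0)=0$ and $g(\lambda)g(\lambda')\ne1$ for
all $\lambda,\lambda'\in\Delta$. Jenkins \cite{Jen} proved that such
(Bieberbach--Eilenberg) functions satisfy
$|g(\lambda)|\le|\lambda|/\sqrt{1-|\lambda|^2}$. Taking
$\lambda=\chi^{-1}(q(z))$, for which $|\lambda|\le\tanh\rho$, we get
$|1-q(z)|\le|1+q(z)|\sinh\rho$. This proves \eqref{e6}.

We deduce that
\begin{equation}\label{e7}
\delta_j\ge e^{-5\rho}/C,\qquad|w_j|\le Ce^{5\rho}.
\end{equation}
The first inequality follows from \eqref{e6} and
$\delta_j\ge e^{-4\rho}-s_j$. For the second, take $b\in\partial\Omega$
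with $|b|=1$ and $\ell\in\mathcal L$ vanishing at $b$. The projective
map $\zeta\mapsto\zeta/\ell(\zeta)$ acts on the line by
$w\mapsto w^*=w/(1-w/b)$. The new slice contains $\frac12\Delta$ and
omits $-b$. The first inequality, applied to the new domain, gives
$|w_j-b|^{-1}=|w_j^*+b|\ge e^{-5\rho}/C$.

{\it Step 2. Division of the indices into classes.} Fix a linear form
$\eta\ne0$ on $\CC^n$ that vanishes on $\Omega$. For $w\in\Omega$ put
$$r(w)=\sup\{|\eta(\varphi'(0))|:\varphi\in\mathcal O(\Delta,D),\
\varphi(0)=w\},$$
and let $r_j=\sup_{\sigma_j}r$. By the lower bound in Theorem 1, $r(w)$
agrees with $\sup_{V\ne0}|\eta(V)|d_D(w;V)$ up to a factor $4$. In
particular, $0<r(0)<\infty$. By (i),
$$d_D(w;V)=\inf_{\ell\in\mathcal L}\frac{|\ell(w)|}{|\ell'V|},
\quad\text{where}\quad
\frac{\delta(w)}{\delta(w)+|w|}\le|\ell(w)|\le1+|w|.$$
So \eqref{e7} and $\delta_j\le1+|w_j|$ show that
$|\log(r_j/r(0))|\le C\rho$ and $|\log\delta_j|\le C\rho$. Using also
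\eqref{e6}, we can divide the indices into at most $C\rho^3$ classes
such that within each class, for some $\delta,R>0$,
$$\delta<\delta_j\le2\delta,\qquad R<r_j\le(1+1/\rho)R,$$
and all the $w_j$ lie in one disc of radius $Ce^\rho\delta$. It suffices
to show that a class has at most $Ce^\rho$ elements.

{\it Step 3. A class is almost straight:} if $i<j<k$ belong to it, then
\begin{equation}\label{e8}
|w_i-w_j|+|w_j-w_k|\le(1+1/\rho)|w_i-w_k|+C\delta.
\end{equation}
Choose discs $\varphi,\psi:\bar\Delta\to D$, holomorphic near
$\bar\Delta$, with centers $v=\varphi(0)\in\sigma_i$ and
$v'=\psi(0)\in\sigma_k$, such that $\alpha=\eta(\varphi'(0))$ and
$\beta=\eta(\psi'(0))$ have modulus $R$. After rotating the parameters,
$(w_k-w_j)\alpha$ and $(w_j-w_i)\beta$ are positive. Put
$$\Psi(\lambda,t)=(1-t)\varphi(\lambda)+t\psi(\lambda).$$
For each $\lambda$, the set $\{t:\Psi(\lambda,t)\in D\}$ is a simply
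connected domain containing $0$ and $1$. So we can divide
$\partial\Delta$ into finitely many closed arcs and choose over each of
them a simple polygonal path from $0$ to $1$ that lies in all the
corresponding domains. Over a common endpoint of two arcs we take the
polynomial hull of the union of the two paths. The result is a set $Y$
as in Theorem 6 with $\Psi(Y)\subset D$. By (iii),
$\Psi(\hat Y)\subset D$.

We claim that $0$ and $1$ lie in one component of
$Z=\{t:(0,t)\in\hat Y\}$. Let $\mathcal A$ be the closure of the
polynomials in $C(Y)$. The paths have bounded lengths, so by the maximum
principle in $\lambda$ the map $P\mapsto\int_0^1P(0,t)dt$ defines a
bounded functional on the Banach algebra
$\mathcal A/\lambda\mathcal A$. The spectrum of $t$ in this algebra is
$Z$. If the claim were false, Runge's theorem would give polynomials
$P_l(t)$ that converge near $Z$ to a locally constant function with the
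values $0$ at $0$ and $1$ at $1$. By the holomorphic functional
calculus, $P_l'(t)\to0$ in $\mathcal A/\lambda\mathcal A$. This is
impossible, since $\int_0^1P_l'\,dt\to1$.

Consequently, $w=\Psi(0,t_0)\in\sigma_j$ for some $t_0\in Z$. Theorem 6
provides a holomorphic function $t(\lambda)$ with $t(0)=t_0$ such that
$\Psi(\lambda,t(\lambda))$ is a disc in $D$. Since $\eta(v'-v)=0$, the
value of $\eta$ on its derivative at $0$ is $(1-t_0)\alpha+t_0\beta$.
This number has modulus at most $r_j$, so
$$|(v'-w)\alpha+(w-v)\beta|\le(1+1/\rho)R|v'-v|.$$
The points $v,w,v'$ are within $C\delta$ of $w_i,w_j,w_k$, and
\eqref{e8} follows.

{\it Step 4. Counting.} Let $v_0,\dots,v_N$ be the points $w_j$ of a
class, in the order of their indices. By the Koebe theorem they are
centers of disjoint discs of radius $\delta/C$. Comparing areas gives
$N\le Ce^{2\rho}$.

Let $N_0$ be an absolute integer, to be chosen below. We may assume that
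$2^pN_0\le N<2^{p+1}N_0$ for some integer $p\ge0$. Then $p\le C\rho$.
For $0\le l\le p$ let $S_l$ be the length of the polygonal line through
the points $v_{i2^lN_0}$, $0\le i\le2^{p-l}$. By \eqref{e8},
$$S_l\le(1+1/\rho)S_{l+1}+C2^{p-l}\delta,\quad l<p.$$
Since $(1+1/\rho)^p\le C$ and $S_p\le Ce^\rho\delta$, it follows that
$$S_0\le C_1(e^\rho+2^p)\delta,$$
where $C_1$ does not depend on $N_0$. On the other hand, \eqref{e8}
shows that $v_i,\dots,v_{i+N_0}$ lie within $2|v_{i+N_0}-v_i|+C\delta$
of $v_i$. Comparing areas again, we can choose $N_0$ so that always
$|v_{i+N_0}-v_i|\ge2C_1\delta$. Then $S_0\ge2C_12^p\delta$. Hence
$2^p\le e^\rho$ and $N<2N_0e^\rho$. \qed

\medskip

{\bf Remark.} The factor $e^\rho$ in Theorem 5 is needed. For $D=\Pi^2$,
$a=(1,1)$ and $z=(1+iy,1-iy)$ the slice is a strip, and
$c_\Omega(a,z)=\pi y/4$, while $c_D(a,z)=\log y+O(1)$ as $y\to\infty$.

\medskip

Finally, we prove part (c) of Theorem 2 at the point $0\in D$, assuming
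that $d_D(0;X)=1$. Let $g$ be the pluricomplex Green function of $D$
with pole at $0$, and put $D'=\{g<-1/n\}$. We use an argument of
Berndtsson and Lempert \cite{BL} (see also \cite{Blo}). By Berndtsson's
theorem on the subharmonic variation of Bergman kernels \cite{Ber}, the
function $t\mapsto\log K_{\{g<t\}}(0)+2nt$ is convex. It is bounded from
above as $t\to-\infty$, so it is nondecreasing. Thus
\begin{equation}\label{e9}
K_{D'}(0)\le e^2K_D(0).
\end{equation}
Since $\tanh c_D(0,\cdot)\le e^g$, we also have
\begin{equation}\label{e10}
c_D(\lambda X,z)\le\rho:=\frac12\log n+2,\qquad
z\in D',\ |\lambda|=\frac12.
\end{equation}

For $f\in L_h^2(D)$ and $a,z\in D$ define
$$\Lambda_af(z)=\int_0^1\frac{t^{n-1}f(a+t(z-a))-f(z)}{1-t}\,dt,$$
where the integral is taken along any path in the simply connected
domain $\{t:a+t(z-a)\in D\}$. (Such integrals are familiar from Kergin
interpolation on $\CC$-convex domains; cf. \cite{APS}.) The result is
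holomorphic in $(a,z)$, and the derivative of
$\lambda\mapsto\Lambda_{\lambda X}f(0)$ at $0$ is $f'(0)X/n$. The Cauchy
inequality and \eqref{e9} give
$$|f'(0)X|\le2en\sqrt{K_D(0)}\max_{|\lambda|=1/2}
\|\Lambda_{\lambda X}f\|_{D'}.$$
Therefore (c) will follow once we show that
\begin{equation}\label{e11}
\|\Lambda_af\|^2_{D'}\le C\rho^4e^\rho\|f\|_D^2,\qquad
a=\lambda X,\ |\lambda|=\frac12.
\end{equation}

On a line $\{a+wV:w\in\CC\}$ let $\Omega$ and $\Omega'$ be the slices of
$D$ and $D'$, and put $F(w)=w^{n-1}f(a+wV)$. Then
$$w^{n-1}\Lambda_af(a+wV)=\int_0^w\frac{F(u)-F(w)}{w-u}\,du
=:\Lambda F(w).$$
In polar coordinates centered at $a$, the volume element has the density
$|w|^{2n-2}$ on each line. So it is enough to prove
\begin{equation}\label{e12}
\|\Lambda F\|^2_{\Omega'}\le C\rho^4e^\rho\|F\|_\Omega^2.
\end{equation}

We scale $V$ so that $\delta(0)=1$. Fix $w\in\Omega'\setminus\{0\}$, and
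take $h$ and $T$ as in the proof of Theorem 5, with $h(T)=w$. By
\eqref{e10}, $T\le C\rho^3e^\rho$. Put
$$U_x=h(x+\tfrac12\Delta),\qquad U=\bigcup_{0\le x\le T}U_x,$$
and for $\phi\in\mathcal O(\Omega)$ let
$$J(\phi)=\int_U\frac{|\phi(u)|^2\,dA(u)}{(|u-w|+\delta(w))^2}.$$
If $0\le x\le T-1$, the Koebe theorems give
$|u-w|+\delta(w)\le C|w-h(x)|$ for $u\in U_x$, and the mean value
inequality gives $|\phi(h(x))h'(x)|\le C\|\phi\|_{U_x}$. Each point lies
in $U_x$ for a set of $x$ of length at most $1$. So, if $T>1$, the
Cauchy--Schwarz inequality yields
$$\Big(\int_0^{T-1}\frac{|\phi(h(x))h'(x)|}{|w-h(x)|}\,dx\Big)^2
\le CT\,J(\phi).$$
We use this for $\phi=F$ and $\phi=1$. By \eqref{e7} and the distortion
theorem, $U\subset\{|u|\le Ce^{5\rho}\}$. Together with \eqref{e5}, this
gives $J(1)\le C\rho$.

For the remaining $x\in[0,T]$, those with $x\ge T-1$, the distortion
theorem and the Cauchy inequality give
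$$|h'(x)|\le C\frac{|w-h(x)|}{T-x},\qquad
|F(h(x))-F(w)|\le C(T-x)\sqrt{J(F)}.$$
Integrating along $h([0,T])$, we conclude that
$$|\Lambda F(w)|^2\le C\rho^3e^\rho\Big(\rho|F(w)|^2+
\int_\Omega\frac{|F(u)|^2\,dA(u)}{(|u-w|+\delta(w))^2}\Big).$$
All points of $\Omega'$ satisfy \eqref{e5}, so for every $u$
$$\int_{\Omega'}\frac{dA(w)}{(|u-w|+\delta(w))^2}\le C\rho.$$
Now integration over $w\in\Omega'$ gives \eqref{e12}. This proves
\eqref{e11}, and with it Theorem 2. \qed

\end{document}
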